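\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\CC{\mathbb{C}}
\newcommand\ann{\mathrm{ann}}
\newcommand\V{\bigvee}
\newcommand\Max{\mathrm{Max}\,}
\newcommand\st{\mid}
\newcommand\up{{\uparrow}}
\newcommand\proj{\mathcal{P}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\begin{document}

\title{Points of $\Max A$ and Schur's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A theorem of Mulvey and Pelletier, in the form given to it by Resende,
identifies the involutive modules over the quantale $\Max A$ that come
from irreducible representations of the C*-algebra $A$. We give a short
proof that uses no density or transitivity theorem for operator
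algebras. Their place is taken by the maximization of one inner
product, followed by Schur's lemma.
\end{abstract}

\section{Introduction}

Let $A$ be a unital C*-algebra, and $\Max A$ its quantale of closed
linear subspaces. Suppose that an involutive left $\Max A$-module $M$,
with non-zero 2-form, has a generator whose annihilator $m$ is a maximal
left ideal. Then there are isomorphisms of involutive modules
\[M\cong\up m\cong\proj(H)\;,\]
where $\proj(H)$ is the lattice of closed subspaces of an irreducible
representation of $A$. This is the result with which Resende's paper on
2-forms culminates~\cite[Th.\ 7.9, Cor.\ 7.10]{Res}. It extends one
implication of~\cite[Th.\ 9.1]{MP}, and it is used in~\cite{KR} to show
that $\Max A$ determines $A$. The requirement that the form be non-zero
is tacit in~\cite{Res}; the statement is false without it, see
(\ref{exm:zero}).

The proof in~\cite{Res}, the simplest one known to us, quotes two facts:
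$A/m$ is complete for the inner product given by a pure state, and
$m\vee m^*$ is the kernel of that state. These carry the weight of the
theorem. They are ordinarily deduced from Kadison's transitivity
theorem~\cite{Kad}, which in turn is deduced from the bicommutant theorem
and Kaplansky's density theorem~\cite[Chs.\ 4--5]{Mur}. Our aim is to
remove this chain of results. In \S\ref{sec:irreps} we obtain both facts
directly from Schur's lemma, with no von Neumann algebras and no operator
topologies. In \S\ref{sec:modules} the theorem then follows from the
definitions.

The statements in \S\ref{sec:irreps} are classical, going back to
Segal~\cite{Seg} and Kadison~\cite{Kad} (see also~\cite{Tak}), and the
lattice argument in \S\ref{sec:modules} is a condensed form of Resende's.
What we contribute is the route to (\ref{lem:onto}), of which we know no
earlier occurrence. Its device of producing a positive functional from a
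maximum is borrowed from Sakai's polar decomposition of
functionals~\cite{Sak}.

\section{Background}\label{sec:background}

Our terminology is that of~\cite{Res}. Throughout, $A$ is a C*-algebra
with unit $I$. The letters $s,t$ denote elements of $A$, and $a,b,c,m,n,p$
denote elements of $\Max A$, the complete lattice of closed linear
subspaces of $A$. The product $a\cdot b$ is the closed span of
$\{st\st s\in a,\ t\in b\}$, its unit is $e=\CC I$, and
$a^*=\{s^*\st s\in a\}$. The \emph{left-sided} elements of $\Max A$ are
the closed left ideals, and \emph{maximal} means maximal among the proper
ones.

A \emph{left $\Max A$-module} is a complete lattice $M$ with an action
$(a,x)\mapsto ax$ that preserves arbitrary joins in each variable and
satisfies $(a\cdot b)x=a(bx)$. An element $x$ is a \emph{generator} if
every element of $M$ is of the form $ax$. The \emph{annihilator}
$\ann(x)$ is the largest $a$ with $ax=0$; it is left-sided.

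A \emph{2-form} on $M$ is a map $M\times M\to\{0,1\}$ that preserves
arbitrary joins in each variable. We write $x\perp y$ when its value at
$(x,y)$ is $0$. The module is \emph{involutive} when it is equipped with a
symmetric 2-form for which
\[x\perp ay\iff a^*x\perp y\;.\]
An isomorphism of involutive modules is a bijection that preserves joins,
the action, and the values of the form.

Two examples are needed. Given a representation of $A$ on a Hilbert space
$H$, written $(s,\eta)\mapsto s\eta$, the lattice $\proj(H)$ has the usual
orthogonality, and $aV$ is the closed span of
$\{s\eta\st s\in a,\ \eta\in V\}$. Involutive modules isomorphic to such a
$\proj(H)$ are called \emph{Hilbert representations}. Given a left-sided
$m$, the lattice $\up m=\{b\st m\le b\}$ has the action
$(a,b)\mapsto(a\cdot b)\vee m$ and the orthogonality
\[a\perp b\iff b^*\cdot a\le m\vee m^*\;,\]
as in~\cite[Lemma 7.8]{Res} and~\cite[\S2]{KR}.

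Apart from general functional analysis, we use only the following basic
facts about states and representations~\cite[\S3.3, \S5.1]{Mur}.
\emph{Irreducible} always means non-zero and without non-trivial
\emph{closed} invariant subspaces.
\begin{itemize}
\item[(A)] A bounded linear functional $f$ on $A$ with $\|f\|=f(I)$ is
positive. Positive functionals are hermitian and satisfy the
Cauchy--Schwarz inequality.
\item[(B)] (GNS construction.) Every pure state is of the form
$s\mapsto\ip{s\xi}{\xi}$ for a unit vector $\xi$ in an irreducible
representation.
\item[(C)] (Schur's lemma.) In an irreducible representation $A\xi$ is
dense for each $\xi\neq0$, and every bounded operator that commutes with
the action of $A$ is a scalar.
\end{itemize}

\section{Irreducible representations}\label{sec:irreps}

We shall apply Schur's lemma in the following form.

\begin{lemma}\label{lem:schur}
Let $A$ act irreducibly on $H$, and let $\alpha,\beta\in H$. If there is a
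constant $C$ such that $\|s\alpha\|\le C\|s\beta\|$ for all $s\in A$, then
$\alpha\in\CC\beta$.
\end{lemma}

\begin{proof}
If $\beta=0$, take $s=I$. Otherwise $s\beta\mapsto s\alpha$ is well defined
and bounded on the dense subspace $A\beta$. Its extension to $H$ commutes
with the action of $A$, so it is a scalar.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:onto}
Let $A$ act irreducibly on $H$, and let $\xi\in H$ be non-zero. There is a
constant $C$ such that every $\eta\in H$ equals $s\xi$ for some $s\in A$
with $\|s\|\le C\|\eta\|$.
\end{lemma}

\begin{proof}
Let $K$ be the norm closure of $\{s\xi\st\|s\|\le1\}$. It is closed,
bounded and convex, hence weakly compact, and $sK\subseteq K$ whenever
$\|s\|\le1$.

Given $\eta\neq0$, choose $\zeta\in K$ that maximizes $|\ip\zeta\eta|$. The
maximum is non-zero because $A\xi$ is dense, and after multiplying $\zeta$
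by a scalar of modulus one we have $\ip\zeta\eta>0$. Since $s\zeta\in K$
for $\|s\|\le1$, the functional $f(s)=\ip{s\zeta}{\eta}$ satisfies
$\|f\|=f(I)$. So $f$ is positive, and for all $s\in A$
\[\|s(\zeta+\eta)\|^2=\|s\zeta\|^2+2f(s^*s)+\|s\eta\|^2
\ge\|s\zeta\|^2+\|s\eta\|^2\;.\]
By (\ref{lem:schur}), both $\zeta$ and $\eta$ lie in $\CC(\zeta+\eta)$. As
$\zeta\neq0$, the vector $\eta$ is a multiple of $\zeta\in K$. This proves
that $H=\bigcup_{k\ge1}kK$.

We finish as in the proof of the open mapping theorem. By Baire's theorem
$K$ has an interior point, and so, being convex and symmetric, it contains
a closed ball of some radius $\delta>0$ about $0$. If $\|\eta\|\le\delta$
we can therefore choose $s_0,s_1,\ldots$ successively with
\[\|s_k\|\le2^{-k}\;,\qquad
\|\eta-(s_0+\cdots+s_k)\xi\|\le2^{-k-1}\delta\;.\]
Then $\eta=(\sum_ks_k)\xi$, and we may take $C=2/\delta$.
\end{proof}

For $a\in\Max A$ we write $a\xi=\{s\xi\st s\in a\}$.

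\begin{lemma}\label{lem:ideal}
Let $m$ be a maximal left-sided element of $\Max A$. There are an
irreducible representation of $A$ on a Hilbert space $H$ and a unit vector
$\xi\in H$ such that:
\begin{enumerate}
\item $a\mapsto a\xi$ is an order isomorphism $\up m\to\proj(H)$;
\item $m\vee m^*=\{s\in A\st\ip{s\xi}{\xi}=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
No element of $m$ is invertible, so $I$ is at distance $1$ from $m$. By the
Hahn--Banach theorem and (A), some state vanishes on $m$. By
Cauchy--Schwarz, such states are exactly those that vanish on the positive
elements $s^*s$ with $s\in m$, so they form a weak*-compact face of the
state space. By the Krein--Milman theorem one of them is pure. Let $H$ and
$\xi$ be given for it by (B).

1. The kernel of $s\mapsto s\xi$ is a proper closed left ideal. It contains
$m$ because $\|s\xi\|^2=\ip{s^*s\xi}{\xi}$, and thus it equals $m$. By
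(\ref{lem:onto}) the induced map $A/m\to H$ is an isomorphism of Banach
spaces, and so it matches up their closed subspaces.

2. Put $n=m\vee m^*$. The state vanishes on $n$, so the closed subspace
$n\xi$ is contained in $\xi^\perp$. Let $\eta$ be orthogonal to $n\xi$.
Since $m^*$ is a right ideal, $\ip{s\eta}{t\xi}=\ip{\eta}{s^*t\xi}=0$ for
all $s\in m$ and $t\in A$, whence $m\eta=0$. Now for any $s\in A$,
(\ref{lem:onto}) provides $t\in s+m$ with $\|t\|\le C\|s\xi\|$, and then
\[\|s\eta\|=\|t\eta\|\le C\|\eta\|\,\|s\xi\|\;.\]
By (\ref{lem:schur}) we have $\eta\in\CC\xi$. Hence $n\xi=\xi^\perp$, which
is the claim because $n$ contains the kernel $m$.
\end{proof}

\section{Involutive modules}\label{sec:modules}

\begin{theorem}\label{thm:main}
Let $A$ be a unital C*-algebra, and let $M$ be an involutive left
$\Max A$-module with non-zero 2-form. If $x$ is a generator of $M$ for
which $m=\ann(x)$ is a maximal left-sided element, then the maps
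\[\up m\to M,\quad a\mapsto ax\;,\qquad\qquad
\up m\to\proj(H),\quad a\mapsto a\xi\;,\]
with $H$ and $\xi$ as in (\ref{lem:ideal}), are isomorphisms of involutive
left $\Max A$-modules.
\end{theorem}

\begin{proof}
Since $(a\vee m)x=ax$ for all $a\in\Max A$, the first map is surjective and
preserves joins and the action. The second is an order isomorphism, and it
preserves the action because $((a\cdot b)\vee m)\xi$ and $a(b\xi)$ are both
the closed span of $\{st\xi\st s\in a,\ t\in b\}$.

Let $p=\V\{c\st cx\perp x\}$. For all $a,b\in\Max A$ we have
\[ax\perp bx\iff(b^*\cdot a)x\perp x\iff b^*\cdot a\le p\;.\]
As $mx=0$, taking $(a,b)=(m,e)$ and $(a,b)=(e,m)$ gives $m\vee m^*\le p$.
Also $p\neq A$, because the form is non-zero. But $m\vee m^*$ has
codimension one by (\ref{lem:ideal}), so it equals $p$. Using
$\ip{t^*s\xi}{\xi}=\ip{s\xi}{t\xi}$ we obtain
\[ax\perp bx\iff b^*\cdot a\le m\vee m^*\iff a\xi\perp b\xi\;,\]
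that is, both maps preserve the forms.

Finally, if $a,a'\in\up m$ and $ax=a'x$, then $a\xi$ and $a'\xi$ are
orthogonal to the same closed subspaces of $H$. Hence $a\xi=a'\xi$, and
$a=a'$.
\end{proof}

\begin{corollary}\label{cor:hilbert}
An involutive left $\Max A$-module is the Hilbert representation of an
irreducible representation of $A$ if and only if its 2-form is non-zero and
it has a generator whose annihilator is a maximal left-sided element.
\end{corollary}

\begin{proof}
Sufficiency is (\ref{thm:main}). Conversely, let $A$ act irreducibly on
$H$, and let $\xi\neq0$. The form of $\proj(H)$ is non-zero. By
(\ref{lem:onto}), $s\mapsto s\xi$ induces an isomorphism of Banach
$A$-modules $A/\ann(\CC\xi)\cong H$. Hence every closed subspace of $H$ is
of the form $a\xi$, so that $\CC\xi$ is a generator, and $\ann(\CC\xi)$ is
maximal by irreducibility.
\end{proof}

Let us check that nothing has been lost by excluding the zero form.

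\begin{example}\label{exm:zero}
The zero form makes any module involutive, for instance $\Max\CC$, which
has a generator with maximal annihilator. The conclusion of
(\ref{thm:main}) never holds for such a form, since the forms of $\up m$
and $\proj(H)$ are non-zero.

Nor does it help to give $\up m$ the form pulled back from $M$, as
in~\cite[Prop.\ 7.6]{Res}, for even the underlying modules may differ. Let
$A$ be simple and infinite dimensional, and take $m,H,\xi$ as in
(\ref{lem:ideal}). The relation $\ann(V)=\ann(W)$ is a module congruence on
$\proj(H)$, because
\[\ann\Bigl(\V_iV_i\Bigr)=\bigcap_i\ann(V_i)\;,\qquad
\ann(aV)=\{s\st sa\subseteq\ann(V)\}\;.\]
Let $M$ be the quotient, with the zero form. Only $0$ is congruent to $0$,
so passing to $M$ does not change annihilators. Thus the class of $\CC\xi$
is a generator with annihilator $m$, and distinct elements of $M$ have
distinct annihilators. The module $\up m\cong\proj(H)$ lacks the latter
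property. Indeed, the elements of $A$ that act with finite rank form a
proper two-sided ideal, which must be zero, and therefore
$\ann(\xi^\perp)=0=\ann(H)$.
\end{example}

We end by comparing the two proofs. The element $p$ above is Resende's
orthogonalizer $\mathrm{orth}(x,x)$, and the last step of (\ref{thm:main})
is an instance of his observation that a faithful 2-form has no proper
quotients~\cite[Cor.\ 3.11]{Res}. We have carried out these steps directly,
without the general results on orthomorphisms and principal 2-forms, and
have supplied the equality $p=m\vee m^*$, which is left implicit
in~\cite{Res}. The essential saving is in the analysis. The surjectivity of
$s\mapsto s\xi$ cannot be bypassed, since it is implied by the assertion
that $a\mapsto a\xi$ maps $\up m$ onto $\proj(H)$. Its usual proof applies
the bicommutant theorem and Kaplansky's density theorem, and then sums a
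geometric series. In (\ref{lem:onto}) the series remains, while the work of
those two theorems is done by the choice of $\zeta$, one inequality, and
Baire's theorem.

\end{document}
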